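# Minimal Systems whose Ellis Semigroup has Few Minimal Idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we show that the size of the kernel of the Ellis semigroup governs the structure of a minimal metric system. Suppose that the acting group is abelian. If there are fewer than $2^{\mathfrak c}$ minimal idempotents, then almost every fibre over the maximal equicontinuous factor consists of distal points. If the kernel has fewer than $2^{\mathfrak c}$ elements, then it has at most $\mathfrak c$, and the system is regular almost automorphic. The last conclusion was known for tame systems, where the whole semigroup is small. We prove corresponding statements for arbitrary acting groups. We also answer a question of Glasner and Glasner by constructing minimal PI cascades with exactly $n$ minimal left ideals, for each $n=1,2,\ldots,\aleph_0$.

## 1 Introduction

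Much of the information in the Ellis semigroup of a minimal system is carried by its kernel, the union of its minimal left ideals. The kernel is a disjoint union of copies of one group, the structure group, with one copy for each minimal idempotent. Haddad and Johnson [HJ] found four minimal idempotents for generalised Morse systems. Staynova [St] corrected their proof and extended the result to bijective substitutions which are AI extensions of their maximal equicontinuous factor. Kellendonk and Yassawi [KY] then treated all bijective substitutions. Each of these calculations starts from a system whose fibres over an odometer are almost all free of proximal pairs, and arrives at a small set of idempotents. It is natural to ask whether the algebra forces this structure in general.

Two kinds of general result in this direction are known. Glasner [G75] showed that a minimal metric system with finitely many minimal left ideals is PI. After work of McMahon, Glasner and Glasner [GG] weakened the hypothesis to fewer than $2^{\mathfrak c}$ ideals, where $\mathfrak c=2^{\aleph_0}$. A PI system, however, may have positive entropy and need not have a distal point. Much more can be said if the system is *tame*, that is, if the entire semigroup has fewer than $2^{\mathfrak c}$ elements. For abelian groups, a tame minimal system is almost automorphic by Huang [Hu], Kerr and Li [KL] and Glasner [G07], and it is regular by Fuhrmann, Glasner, Jäger and Oertel [FGJO]. Glasner [G18] gave the structure theorem for general groups.

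Less is known about the idempotents and the structure group themselves. Glasner [G92] showed that, for abelian groups, a metric PI system isomorphic to its own minimal left ideal is equicontinuous. Kellendonk [Ke] proved, again for abelian groups, that the structure group has cardinality $2^{\mathfrak c}$ if proximality is not transitive and the singular points satisfy an additional condition. Fuhrmann and Liu [FL] determined which Floyd–Auslander systems have more than $\mathfrak c$ minimal idempotents.

In this article, we prove the following for every minimal metric system with abelian acting group (Theorem 22).

1. *If there are fewer than $2^{\mathfrak c}$ minimal idempotents, then Haar-almost every fibre over the maximal equicontinuous factor consists of distal points.*
2. *If there are fewer than $2^{\mathfrak c}$ minimal left ideals, then either the system is a proximal extension of its maximal equicontinuous factor, or the structure group has cardinality $2^{\mathfrak c}$.*
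3. *If the kernel has fewer than $2^{\mathfrak c}$ elements, then it has at most $\mathfrak c$, and the system is regular almost automorphic.*

The first statement shows that the fibre structure used in [HJ, St, KY] is necessary. The third strengthens the theorems on tame systems, since a non-tame system can have a small kernel. Our main result, Theorem 21, gives all three statements for an arbitrary group, relative to a proximal system.

The proofs rest on a property of PI systems (Theorem 15): over a generic $n$-tuple of points of the maximal equicontinuous factor, the *full* preimage of the orbit closure is minimal. Consequently, every set of positive measure contains a Cantor set whose fibres can be moved independently by a single minimal left ideal.

We also show that the number of minimal left ideals of a metric system never lies strictly between $\mathfrak c$ and $2^{\mathfrak c}$, and that all the values $1,2,\ldots,\aleph_0$ occur for minimal PI cascades. The existence of such cascades was left open in [GG].

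Sections 2 and 3 contain the background on structure theory and on the Ellis semigroup. In Section 4, we study generic fibres of PI systems. In Section 5, we prove the main theorem. Section 6 gives the examples and discusses sharpness.

## 2 Structure Theory Background

The material in this section can be found in [Au], [G76] and [dV]. The Thue–Morse system will serve as a running example.

A *system* is a compact Hausdorff space on which a group $T$ acts by homeomorphisms. The group is arbitrary, and we give it the discrete topology. When $T=\mathbb Z$, we speak of a *cascade*. Products carry the diagonal action. A point is *almost periodic* if its orbit closure is minimal. Two points are *proximal* if the orbit closure of the pair meets the diagonal. A point is *distal* if it is proximal only to itself, and a minimal system with such a point is *point-distal*.

An *extension* $\varphi:X\to Y$ is a continuous equivariant surjection. We write $X^n_Y$ for the set of $n$-tuples which lie in a common fibre. The extension is

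- *proximal* if every pair in $X^2_Y$ is proximal;
- *distal* if no pair of distinct points in $X^2_Y$ is proximal;
- *isometric* if some continuous invariant function $\rho$ on $X^2_Y$ restricts to a metric on each fibre.

We allow isomorphisms in all three cases. Isometric extensions are distal, and distal extensions of minimal systems are open.

A minimal metric system is *strictly PI* if it is the top of a transfinite tower $(X_\alpha)$ which starts at the one-point system, has a proximal or isometric extension at each successor step, and has an inverse limit at each limit step. It is *PI* if it has a strictly PI proximal extension. By the Veech–Ellis structure theorem, point-distal systems are PI.

An extension $X\to Y$ of minimal systems is *RIC* if it is open and the almost periodic points are dense in $X^n_Y$ for every $n$.

**Theorem 1** ([EGS], [G76, Chapter X]). *For every minimal metric system $X$, there are a minimal metric system $Y$ in which all pairs are proximal, and a minimal set $X^*\subset X\times Y$, such that $X^*\to X$ is proximal and $X^*\to Y$ is RIC. If $X$ is PI, then so is $X^*$.*

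We call $X$ *incontractible* if its map to the one-point system is RIC. In that case, we take $Y$ to be a point and $X^*=X$. If $T$ is abelian, or if $x$ is a distal point, then the tuples $(t_1x,\ldots,t_nx)$ are almost periodic and dense in $X^n$. So minimal systems of abelian groups are incontractible, as are point-distal systems of any group.

Every extension $X\to Y$ of minimal metric systems factors through a largest isometric extension $Z\to Y$. When $Y$ is a point, $Z$ is the *maximal equicontinuous factor*, and we call its unique invariant probability measure the Haar measure. The system $X$ is *regular almost automorphic* if Haar-almost every fibre of $X\to Z$ is a single point.

**Example 2.** For the Thue–Morse system, $Z$ is the dyadic odometer. The fibre over an integer has four points and contains proximal pairs. Every other fibre consists of two distal points.

We will use the following form of Mycielski's theorem.

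**Theorem 3** ([Kec, Theorem 19.1]). *Let $P$ be a nonempty Polish space without isolated points, and let $Q_n\subset P^n$ be comeagre for each $n\geq1$. Then there is a Cantor set $C\subset P$ such that, for every $n$, all $n$-tuples of distinct points of $C$ belong to $Q_n$.*

## 3 The Ellis Semigroup

The *Ellis semigroup* $E(X)$ is the closure in $X^X$ of the maps given by $T$. We use the following notation:

- $\Lambda(X)$ is the set of minimal left ideals;
- $K(X)$ is their union, the *kernel*;
- $J(X)$ is the set of idempotents in $K(X)$, the *minimal idempotents*;
- $q(X)$ is the number of idempotents in one minimal left ideal $I$;
- $G(X)$ is the *structure group* $vI$, where $v\in I$ is an idempotent.

Neither $q(X)$ nor the isomorphism class of $G(X)$ depends on the choices. We have
$$|J(X)|=|\Lambda(X)|\cdot q(X),\qquad |K(X)|=|J(X)|\cdot|G(X)|.$$
For metric $X$, all these cardinals are at most $2^{\mathfrak c}$.

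The semigroup $\beta T$ acts on every system. It maps onto $E(X)$, and the members of $\Lambda(X)$ are the images of its minimal left ideals. We fix one minimal left ideal $M\subset\beta T$. For an idempotent $u\in M$, the set $uM$ is a group which maps onto a copy of $G(X)$, and $pu=p$ for all $p\in M$. The next facts are standard, and we will often use them without comment.

**Lemma 4** ([Au], [G76]).

1. *A point $x$ is almost periodic if and only if some idempotent of $M$ fixes it. Its orbit closure is then $Mx$.*
2. *Two proximal points fixed by the same idempotent of $M$ are equal.*
3. *If $x,x'$ lie in one minimal set and are fixed by the idempotent $u\in M$, then $x'=gx$ for some $g\in uM$.*
4. *A proximal extension of a minimal system has exactly one minimal subset. In a distal extension of a minimal system, every point is almost periodic.*

For $I\in\Lambda(X)$, let $\mathrm{Prox}(I)$ be the set of pairs $(x,x')$ with $px=px'$ for all $p\in I$. It is well known that this relation determines $I$.

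**Lemma 5.** *If $I\neq I'$ are minimal left ideals of $E(X)$, then $\mathrm{Prox}(I)\not\subset\mathrm{Prox}(I')$.*

*Proof.* There are idempotents $v\in I$ and $v'\in I'$ with $v'v=v$ and $vv'=v'$ [G76, Chapter I]. They are distinct, so $vx\neq v'x$ for some $x$. The pair $(x,vx)$ belongs to $\mathrm{Prox}(I)$, but $v'$ sends it to $(v'x,vx)$. ∎

**Theorem 6** (Glasner and Glasner [GG]). *If a minimal metric system $X$ is not PI, then $|\Lambda(X)|=2^{\mathfrak c}$.*

We also need the $\tau$-topology. Let $X$ be minimal, let $u\in M$ be an idempotent, and let $A\subset uX$. The $\tau$-closure of $A$ consists of the points of $uX$ of the form $\lim t_ia_i$, where $a_i\in A$ and $(t_i)$ is a net in $T$ converging to $u$. This applies in particular to $X=M$. For a $\tau$-closed subgroup $B\subset uM$, let $B'$ be the intersection of the $\tau$-closures of all $\tau$-neighbourhoods of $u$ in $B$.

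**Theorem 7** ([EGS], [G76, Chapters IX and X]).

1. *The $\tau$-closure defines a compact $T_1$ topology on $uX$. Left and right translations of $uM$ are $\tau$-homeomorphisms, and $g\mapsto gx$ is $\tau$-continuous for each $x\in uX$.*
2. *Let $\varphi:X\to Y$ be a RIC extension of minimal metric systems, and let $\pi:X\to Z$ be the map to the largest intermediate isometric extension of $Y$. Let $x\in uX$, and let $A$ and $B$ be the stabilisers of $x$ and $\varphi(x)$ in $uM$. Then the stabiliser of $\pi(x)$ is $B'A$.*

**Lemma 8.** *Let $W$ be a system, let $w\in uW$, and let $O\subset W\times X$ be open and invariant. Then $\{x\in uX:(w,x)\in O\}$ is $\tau$-open.*

*Proof.* Suppose that $(w,a_i)\notin O$, $t_i\to u$ and $t_ia_i\to x$. Then $t_i(w,a_i)\to(w,x)$. The complement of $O$ is closed and invariant, so $(w,x)\notin O$. ∎

The last lemma of this section is a variant of one half of Bronstein's characterisation of PI systems (see [dV, Chapter VI]). We prove the form that we need.

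**Lemma 9.** *Let $X$ be PI and let $W$ be minimal. If a closed invariant set $N\subset W\times X$ has a dense orbit and a dense set of almost periodic points, then $N$ is minimal.*

*Proof.* Let $\tilde X\to X$ be a strictly PI proximal extension, with tower $(X_\alpha)$. Over each minimal subset of $N$ there lies exactly one minimal subset of $W\times\tilde X$. Let $\tilde N$ be the closure of the union of these sets. It projects onto $N$, so we may choose a point of $\tilde N$ over a point with dense orbit in $N$. The orbit closure of this point also projects onto $N$. It therefore contains all the minimal sets just mentioned, and equals $\tilde N$.

Thus each projection $N_\alpha\subset W\times X_\alpha$ of $\tilde N$ has a dense orbit and dense almost periodic points. We show by induction that it is minimal, starting from $N_0=W$. Suppose that $N_\alpha$ is minimal. If the next step is proximal, then $N_{\alpha+1}$ has a unique minimal subset, and this subset is dense. If the next step is isometric, then every point of $N_{\alpha+1}$ is almost periodic, including one with dense orbit. In both cases, $N_{\alpha+1}$ is minimal. Minimality passes to inverse limits, so $\tilde N$ and $N$ are minimal. ∎

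## 4 The Generic Fibres

Topological ergodic decompositions, as in [G94], give transitivity of generic invariant fibres. Here we show that, for products of a PI system, the generic fibres are minimal.

**Hypothesis 1.** Throughout this section, $\varphi:X\to Y$ is a RIC extension of minimal metric systems, and $X$ is PI. We factor $\varphi$ as
$$X\xrightarrow{\ \pi\ }Z\xrightarrow{\ \psi\ }Y,$$
where $\psi$ is the largest intermediate isometric extension, with fibre metric $\rho$. We fix an arbitrary $y\in Y$ and an idempotent $u\in M$ with $uy=y$.

Put
$$F=\psi^{-1}(y),\qquad \Phi=\varphi^{-1}(y)\cap uX,\qquad \Phi_z=\Phi\cap\pi^{-1}(z),\qquad B=\{g\in uM:gy=y\}.$$
Since $\psi$ is distal, $u$ fixes every point of $F$. Hence $\pi(\Phi)=F$, and $B$ acts transitively on both $\Phi$ and $F$. By Theorem 7(1), $B$ is $\tau$-closed.

Let $L=L_y$ be the set of restrictions to $F$ of those $p\in\beta T$ which fix $y$. It is a compact set of $\rho$-isometries. As $p$ and $upu\in B$ agree on $F$, it is also the image of the group $B$. So $L$ is a compact metrisable group acting transitively on $F$. We write $m=m_y$ for the $L$-invariant probability measure on $F$. When $Y$ is a point, $L=E(Z)$ and $m$ is the Haar measure.

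For $\bar z\in F^n$, define
$$R(\bar z)=\{\bar x\in X^n:\pi(\bar x)\in\overline{T\bar z}\},$$
where $\pi$ is applied to each coordinate. This is a closed invariant subset of $X^n_Y$ which contains $\prod_i\pi^{-1}(z_i)$.

The next two lemmas adapt the $\tau$-topology argument behind the weak mixing part of the structure theorem [EGS, V].

**Lemma 10.** *The map $\pi:(\Phi,\tau)\to F$ is continuous and open. If two $\tau$-open subsets of $\Phi$ have intersecting images, then they intersect.*

*Proof.* Let $A\subset F$ be closed. Suppose that $x\in\Phi$ is the limit of $t_ix_i$, where $t_i\to u$, $x_i\in\Phi$ and $a_i=\pi(x_i)\in A$. We may assume that $a_i\to a\in A$. Then $(t_ia_i,t_ia)\to(\pi(x),a)$, while $\rho(t_ia_i,t_ia)=\rho(a_i,a)\to0$. So $\pi(x)=a\in A$, which proves continuity.

Fix $x_0\in\Phi$, and define $e:B\to F$ by $e(g)=g\pi(x_0)$. This is a continuous surjection from a compact space to a Hausdorff space, hence a quotient map. If $V\subset B$ is $\tau$-open, then $e^{-1}(e(V))$ is a union of right translates of $V$. So $e$ is open. For $\tau$-open $S\subset\Phi$, it follows that $\pi(S)=e(\{g\in B:gx_0\in S\})$ is open.

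Finally, let $S,S'\subset\Phi$ be $\tau$-open, and let $x\in S$ and $x'\in S'$ have the same image. By Theorem 7(2), $x'=gx$ for some $g\in B'$. The sets $\{b\in B:bx\in S\}$ and $\{b\in B:bx\in S'\}$ are $\tau$-neighbourhoods of $u$ and $g$ respectively. They intersect by the definition of $B'$, and so do $S$ and $S'$. ∎

**Lemma 11.** *Let $W$ be a minimal metric system and let $w\in uW$. For a comeagre set of $z\in F$, the set $\{w\}\times\Phi_z$ is contained in a single minimal subset of $W\times X$.*

*Proof.* Let $(U_k)$ be a countable base of $W\times X$, and put
$$S_k=\{x\in\Phi:(w,x)\in TU_k\}.$$
These sets are $\tau$-open by Lemma 8. By Lemma 10, both $\pi(S_j\cap S_k)$ and $\pi(S_j)\cap\pi(S_k)$ are open. The first is dense in the second. Indeed, if $V$ is a nonempty open subset of the second, then $S_j\cap\pi^{-1}(V)$ and $S_k$ are $\tau$-open and have intersecting images, so they intersect. Therefore each set
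$$\big(\pi(S_j)\cap\pi(S_k)\big)\setminus\pi(S_j\cap S_k)$$
is nowhere dense.

Let $z$ lie in none of these sets, and let $N$ be the closure of $T(\{w\}\times\Phi_z)$. The almost periodic points are dense in $N$, since $u$ fixes $\{w\}\times\Phi_z$ pointwise. If $U_j$ and $U_k$ both meet $N$, then $z\in\pi(S_j)\cap\pi(S_k)$. Hence $z\in\pi(S_j\cap S_k)$, which means that a single orbit in $N$ meets both sets. By Baire's theorem, $N$ has a dense orbit. So $N$ is minimal by Lemma 9. ∎

**Definition 12.** Let $B_0$ be the group of elements of $B$ which fix every point of $F$. We call $\bar z\in F^n$ *good* if $B_0$ acts transitively on $\Phi_{z_1}\times\cdots\times\Phi_{z_n}$. The empty tuple is good.

Every minimal subset of $R(\bar z)$ contains a point over $\bar z$. Applying $u$, we see that it meets $\prod_i\Phi_{z_i}$. Thus, *if $\bar z$ is good, then $R(\bar z)$ has a unique minimal subset.*

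**Lemma 13.** *Every nonempty invariant relatively open set $O\subset X^n_Y$ contains a point $\bar x\in\Phi^n$ such that $\pi(\bar x)$ is good.*

*Proof.* As $\varphi$ is RIC, $O$ meets a minimal set, and therefore contains it. That minimal set projects onto $Y$, so it contains some $\bar x\in\Phi^n$. We alter the coordinates of $\bar x$ one at a time, staying in $O\cap\Phi^n$.

Write $z_j=\pi(x_j)$, and suppose that $(z_1,\ldots,z_{i-1})$ is good. Let $\zeta\in F^{\mathbb N}$ list a dense subset of $F$. Its stabiliser in $uM$ is $B_0$. Put $w=(\zeta,x_1,\ldots,x_{i-1})$. Since $uw=w$, the orbit closure of $w$ is a minimal metric system.

Consider the points of $\Phi$ which can replace $x_i$ without leaving $O$. They form a nonempty $\tau$-open subset of $\Phi$, by Lemma 8 applied to the complement of $X^n_Y\setminus O$ in $X^n$. Its image in $F$ is open. So we may change $x_i$ to ensure that $z_i$ belongs to the comeagre set which Lemma 11 provides for $w$.

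Then $(z_1,\ldots,z_i)$ is good. Indeed, $B_0$ moves any point of $\prod_{j\leq i}\Phi_{z_j}$ to one of the form $(x_1,\ldots,x_{i-1},x')$ with $x'\in\Phi_{z_i}$. By the choice of $z_i$, some $g\in uM$ sends $(w,x')$ to $(w,x_i)$. This $g$ fixes $\zeta$, so it lies in $B_0$. ∎

Let $D=L\backslash F^n$ be the compact metric space of $L$-orbits. The quotient map $F^n\to D$ is open. Since $Z^n_Y\to Y$ is distal, every orbit closure in $Z^n_Y$ is minimal. It projects onto $Y$, and by the definition of $L$ it meets $F^n$ in exactly one $L$-orbit. We obtain an invariant map $r_0:Z^n_Y\to D$. Put $r=r_0\circ\pi:X^n_Y\to D$. The fibres of $r$ are the sets $R(\bar z)$.

**Lemma 14.** *The map $r$ is continuous. Consequently, for each relatively open $U\subset X^n_Y$, the set*
$$D(U)=\{d\in D:r^{-1}(d)\subset TU\}$$
*is open.*

*Proof.* Let $\bar z_k\to\bar z$ in $Z^n_Y$, and let $N$ be the orbit closure of $\bar z$. The distal extension $N\to Y$ is open. So there are points $\bar z'_k\in N$, over the same $y_k\in Y$ as $\bar z_k$, with $\bar z'_k\to\bar z$. The coordinatewise $\rho$-distances between $\bar z_k$ and $\bar z'_k$ tend to zero. They are unchanged when we apply an element of $\beta T$ sending $y_k$ to $y$. As $r_0(\bar z'_k)=r_0(\bar z)$, it follows that $r_0(\bar z_k)\to r_0(\bar z)$.

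For the second statement, note that the complement of $D(U)$ is the compact set $r(X^n_Y\setminus TU)$. ∎

**Theorem 15.** *For each $n$, there are countably many open, dense, $L$-invariant subsets of $F^n$ such that $R(\bar z)$ is minimal for every $\bar z$ in their intersection.*

*Proof.* Let $U\subset X^n_Y$ be relatively open. We claim that $r(U)\subset\overline{D(U)}$.

Let $V\subset D$ be an open set meeting $r(U)$. By Lemma 13, the set $TU\cap r^{-1}(V)$ contains some $\bar x\in\Phi^n$ with good image. Put $d=r(\bar x)$. The only minimal subset of $r^{-1}(d)$ is the orbit closure of $\bar x$, and it meets $TU$. So the closed invariant set $r^{-1}(d)\setminus TU$ has no minimal subset, and is empty. Thus $d\in V\cap D(U)$, proving the claim.

Now let $(U_k)$ be a countable base of $X^n_Y$. The boundary of each open set $D(U_k)$ is closed and nowhere dense. Suppose that $d$ lies in none of these boundaries. If $r^{-1}(d)$ meets $U_k$, then $d\in\overline{D(U_k)}$ by the claim, and hence $d\in D(U_k)$. So every orbit in $r^{-1}(d)$ meets $U_k$. This shows that $r^{-1}(d)$ is minimal. The required subsets of $F^n$ are the preimages of the sets $D\setminus\partial D(U_k)$. ∎

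Some tuples must be excluded. In the Thue–Morse system, if $z_2-z_1$ is an integer, then $R(z_1,z_2)$ properly contains the graph of a power of the shift.

Theorem 15 concerns category, but its $L$-invariance lets us apply it to sets of positive measure as well. The argument is that of Steinhaus' theorem. Translates of a set of positive measure play a similar role in [FGJO].

**Corollary 16.**

1. *If $F$ is finite, then $\pi$ is injective.*
2. *Suppose that $F$ is infinite, and let $\Sigma\subset F$ be an analytic set which is non-meagre or has $m(\Sigma)>0$. Then there is a Cantor set $C\subset\Sigma$ such that $\prod_{z\in C}\pi^{-1}(z)$ is contained in a single minimal subset of $X^C$.*

*Proof.* If $F$ is finite, then Theorem 15 applies to every tuple. In particular, $R(z,z)=X^2_Z$ is minimal. It contains the diagonal, so it equals the diagonal.

Let $F$ be infinite. By homogeneity, $F$ has no isolated points and $m$ has no atoms. Recall that analytic sets are measurable and have the Baire property. We find a nonempty Polish subspace $P\subset\Sigma$, without isolated points, such that $Q\cap P^n$ is dense in $P^n$ whenever $Q\subset F^n$ is open, dense and $L$-invariant.

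If $\Sigma$ is non-meagre, take $P$ to be a $G_\delta$ subset of $\Sigma$ which is contained and dense in some nonempty open set.

If $m(\Sigma)>0$, restrict $m$ to a compact subset of $\Sigma$ of positive measure, and let $P$ be the support of this restriction. Any nonempty relatively open sets $P_1,\ldots,P_n\subset P$ have positive measure. Using the Haar measure of $L$, put
$$h(\bar z)=\int_L\prod_{i=1}^n\mathbf 1_{P_i}(\ell z_i)\,d\ell .$$
Write $z_i=\ell_iz_0$ for a fixed $z_0\in F$. Right translation is continuous in $L^1(L)$, so $h$ is continuous in $(\ell_1,\ldots,\ell_n)$, and hence on $F^n$. Moreover, $\int h\,dm^n=\prod_i m(P_i)>0$. As $Q$ is dense, $h(\bar z)>0$ for some $\bar z\in Q$. Then $\ell\bar z\in Q\cap\prod_iP_i$ for some $\ell\in L$, as required.

Theorems 3 and 15 now give a Cantor set $C\subset P$ such that $R(\bar z)$ is minimal for all tuples of distinct points of $C$. Let $R\subset X^C$ be the preimage of the orbit closure of $(z)_{z\in C}\in Z^C$. Each projection of $R$ to finitely many coordinates is a nonempty closed invariant subset of such an $R(\bar z)$, so it is minimal. Hence $R$ is minimal. ∎

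## 5 Finding the Size of the Kernel

**Hypothesis 2.** From now on, $X$ is a minimal metric system, and we consider the diagram
$$X\xleftarrow{\ \theta\ }X^*\xrightarrow{\ \pi\ }Z\xrightarrow{\ \psi\ }Y .$$
Here $Y$ and $X^*\subset X\times Y$ come from Theorem 1, and $\psi$ is the largest intermediate isometric extension.

For $y\in Y$, we use the notation of Section 4 with $X^*$ in place of $X$. As all pairs in $Y$ are proximal, we have $uY=\{y\}$. Hence $B=uM$ and $\Phi=uX^*$. Define
$$\Sigma_y=\{z\in\psi^{-1}(y):\pi^{-1}(z)\text{ contains two distinct proximal points}\}.$$
The proximal relation of a metric system is $G_\delta$, so $\Sigma_y$ is analytic.

We count elements of the kernel through their action on a Cantor set of coordinates, as [GG] does for minimal left ideals, following McMahon and Akin.

**Proposition 17.** *Suppose that $X$ is PI, and let $y\in Y$.*

1. *If $\Sigma_y$ is non-meagre in $\psi^{-1}(y)$ or has positive $m_y$-measure, then $q(X)=2^{\mathfrak c}$.*
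2. *If $\pi$ is not proximal, then $|G(X)|=2^{\mathfrak c}$.*
3. *If $\pi$ is proximal, then $G(X)$ is isomorphic to the group $L_y$.*

*Proof.* (1) The map $\pi$ is not injective, so $F$ is infinite. Take $C\subset\Sigma_y$ as in Corollary 16. For each $z\in C$, choose distinct proximal points $x^0_z,x^1_z\in\pi^{-1}(z)$. For every $\epsilon\in\{0,1\}^C$, the point $x^\epsilon=(x_z^{\epsilon(z)})_{z\in C}$ is almost periodic. So it is fixed by an idempotent $v_\epsilon\in M$.

Suppose that $\epsilon(z)=0$ and $\epsilon'(z)=1$. Then $v_\epsilon$ fixes $x^0_z$. On the other hand, $v_{\epsilon'}$ fixes $x^1_z$, so it does not fix $x^0_z$, by Lemma 4(2). Both idempotents fix $y$. They must therefore differ on the $X$-coordinate of $x^0_z$. Hence the $v_\epsilon$ give $2^{\mathfrak c}$ distinct idempotents in one minimal left ideal of $E(X)$.

(2) Again $F$ is infinite. The orbit closure of a non-proximal pair in a fibre of $\pi$ misses the diagonal and projects onto $Z$. Take a point of it over $z\in F$ and apply $u$. This gives distinct $x^0_z,x^1_z\in\Phi_z$.

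Apply Corollary 16 with $\Sigma=F$, and define $x^\epsilon$ as before. All the $x^\epsilon$ are fixed by $u$ and lie in one minimal set. So there are $g_\epsilon\in uM$ with $g_\epsilon x^0_z=x_z^{\epsilon(z)}$ for all $z\in C$. Since $x^0_z$ and $x^1_z$ have different $X$-coordinates, the $g_\epsilon$ have distinct images in $G(X)$.

(3) As $\theta$ and $\pi$ are proximal, they restrict to $uM$-equivariant bijections $uX^*\to uX$ and $uX^*\to F$. Every $g\in uM$ satisfies $g=gu$, so its image in $E(X)$ is determined by its action on $uX$. Thus the surjections $uM\to G(X)$ and $uM\to L_y$ have the same kernel. ∎

Next, we exclude cardinalities between $\mathfrak c$ and $2^{\mathfrak c}$. The method is modelled on the Bourgain–Fremlin–Talagrand dichotomy [BFT].

**Lemma 18.** *Let $\Omega$ be a Polish space and let $\mathcal I$ be a set with $|\mathcal I|>\mathfrak c$. For $i\in\mathcal I$ and $k\in\mathbb N$, let $A^0_k(i),A^1_k(i)\subset\Omega$ be disjoint. Suppose that, whenever $i\neq j$, some $A^0_k(i)\cap A^1_k(j)$ is nonempty. Then there are $i$, $k$ and a nonempty closed set $P\subset\Omega$ in which both $A^0_k(i)\cap P$ and $A^1_k(i)\cap P$ are dense. In particular, $P$ has no isolated points.*

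*Proof.* Suppose that each $A^0_k(i)$ lies in a Borel set $S_k(i)$ disjoint from $A^1_k(i)$. Then $i\mapsto(S_k(i))_k$ is injective. This is impossible, since there are at most $\mathfrak c$ sequences of Borel sets. So one of the pairs, say $A^0,A^1$, cannot be separated by a Borel set.

Let $V_0$ be the union of all open $V$ for which $A^0\cap V$ and $A^1\cap V$ can be so separated. Countably many such $V$ cover $V_0$, so $V_0$ has the same property. Hence $P=\Omega\setminus V_0$ is nonempty. Suppose that $V$ is open and that $V\cap P$ misses $A^0$. Any Borel subset of $V_0$ which contains $A^0\cap V_0$ and misses $A^1$ then separates $A^0\cap V$ from $A^1\cap V$. So $V\subset V_0$. Thus $A^0\cap P$ is dense in $P$, and by symmetry so is $A^1\cap P$. ∎

**Proposition 19.** *For any metric system $W$, minimal or not, either $|\Lambda(W)|\leq\mathfrak c$ or $|\Lambda(W)|=2^{\mathfrak c}$.*

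*Proof.* Let $N^0\subset W^2$ be the diagonal. For $k\geq1$, let $N^1_k$ be the set of pairs which stay at distance at least $1/k$ under all of $T$. These sets are closed and invariant. For $I\in\Lambda(W)$, put
$$A^0_k(I)=\mathrm{Prox}(I),\qquad A^1_k(I)=\{a\in W^2:Ia\subset N^1_k\}.$$
The set $Ia$ is minimal, so it lies in $N^0$ or in some $N^1_k$. By Lemma 5, whenever $I\neq I'$, some $A^0_k(I)\cap A^1_k(I')$ is nonempty.

Suppose that $|\Lambda(W)|>\mathfrak c$. Take $I$, $k$ and $P$ from Lemma 18, and write $N^1=N^1_k$. For $\epsilon\in\{0,1\}^n$, the tuples in $P^n$ whose orbit closure meets $\prod_iN^{\epsilon_i}$ form a $G_\delta$ set. It contains $\prod_i(A_k^{\epsilon_i}(I)\cap P)$, so it is dense. Apply Theorem 3 to these sets, obtaining a Cantor set $C\subset P$. By compactness, for each $\epsilon\in\{0,1\}^C$, the set
$$\{p\in E(W):pa\in N^{\epsilon(a)}\text{ for all }a\in C\}$$
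is nonempty. These are $2^{\mathfrak c}$ pairwise disjoint closed left ideals, and each contains a minimal one. ∎

**Proposition 20.** *Suppose that $X$ is PI and $\pi$ is proximal. Then a minimal left ideal of $E(X)$ has at most $\mathfrak c$ elements, or exactly $2^{\mathfrak c}$.*

*Proof.* All minimal left ideals have the same cardinality, so we consider the image $I$ of $M$. Fix $y\in Y$. Each $\Phi_z$ is a single point $s(z)$, and $\theta\circ s$ maps $F$ onto $uX$. For $p\in I$, define $f_p:F\to X$ by $f_p(z)=p\,\theta(s(z))$. This function determines $p$.

Suppose that $|I|>\mathfrak c$. Apply Lemma 18 to the pairs $f_p^{-1}(U^0),f_p^{-1}(U^1)$, where $U^0,U^1$ range over the members of a countable base of $X$ with disjoint closures. We obtain $p$, $U^0$, $U^1$ and a closed set $P\subset F$ in which both preimages are dense.

Given $\epsilon\in\{0,1\}^n$, let $U$ be the set of $\bar x\in(X^*)^n_Y$ with $\theta(x_i)\in U^{\epsilon_i}$ for all $i$. Every $\bar z\in F^n$ is good, so $Ms(\bar z)$ is the only minimal subset of $R(\bar z)$. Therefore $Ms(\bar z)$ meets $U$ if and only if $R(\bar z)\subset TU$. By Lemma 14, the set of such $\bar z$ is open. It contains $\prod_if_p^{-1}(U^{\epsilon_i})$, so its intersection with $P^n$ is dense in $P^n$.

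Theorem 3 and compactness of $I$ give a Cantor set $C\subset P$ with the following property. For every $\epsilon\in\{0,1\}^C$, some $p_\epsilon\in I$ satisfies $f_{p_\epsilon}(z)\in\overline{U^{\epsilon(z)}}$ for all $z\in C$. These $2^{\mathfrak c}$ elements are distinct. ∎

We can now put the pieces together.

**Theorem 21.** *Let $X$ be a minimal metric system with an arbitrary acting group, and let $X^*\xrightarrow{\pi}Z\xrightarrow{\psi}Y$ be as in Hypothesis 2.*

1. *If $|J(X)|<2^{\mathfrak c}$, then for every $y\in Y$ the set $\Sigma_y$ is meagre in $\psi^{-1}(y)$ and $m_y$-null.*
2. *If $|\Lambda(X)|<2^{\mathfrak c}$, then either $|G(X)|=2^{\mathfrak c}$, or $\pi$ is proximal and $G(X)$ is isomorphic to the compact metrisable group $L_y$.*
3. *If $|K(X)|<2^{\mathfrak c}$, then $|K(X)|\leq\mathfrak c$. Moreover, for every $y\in Y$, the fibre $\pi^{-1}(z)$ is a single point for all $z$ in a comeagre subset of $\psi^{-1}(y)$ of full $m_y$-measure.*

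*Proof.* Each hypothesis implies that $|\Lambda(X)|<2^{\mathfrak c}$. So $X$ is PI by Theorem 6. Statements (1) and (2) now follow from Proposition 17, since $q(X)\leq|J(X)|$.

Suppose that $|K(X)|<2^{\mathfrak c}$. By (2), $\pi$ is proximal. Hence the fibre over any $z\in\psi^{-1}(y)\setminus\Sigma_y$ is a single point, and (1) gives the assertion about fibres. By Propositions 19 and 20, there are at most $\mathfrak c$ minimal left ideals, each with at most $\mathfrak c$ elements. ∎

Thus a system with a small kernel is, up to a proximal extension, an almost one-to-one extension of an isometric extension of a proximal system. This is the tower found in [G18] for tame systems, with "proximal" in place of "strongly proximal". We will see in Section 6 that this change is necessary.

When $Y$ is a point, we obtain the statements in the introduction.

**Theorem 22.** *Let $X$ be a minimal metric system with abelian acting group or, more generally, an incontractible one. Let $\pi:X\to Z$ be the map to its maximal equicontinuous factor.*

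1. *If $|J(X)|<2^{\mathfrak c}$, then $\pi^{-1}(z)$ consists of distal points for all $z$ in a comeagre set of full Haar measure. In particular, $X$ is point-distal.*
2. *If $|\Lambda(X)|<2^{\mathfrak c}$, or just if $X$ is PI, then either $|G(X)|=2^{\mathfrak c}$, or $\pi$ is proximal, $|\Lambda(X)|=1$ and $G(X)\cong E(Z)$.*
3. *If $|K(X)|<2^{\mathfrak c}$, then $|K(X)|\leq\mathfrak c$ and $X$ is regular almost automorphic.*

*Proof.* Apply Theorem 21 and Proposition 17 with $Y$ a point. Proximal points have the same image in $Z$, so a fibre without a proximal pair consists of distal points. If $\pi$ is proximal, then every minimal subset of $X^2_Z$ is the diagonal. So $\mathrm{Prox}(I)=X^2_Z$ for all $I$, and $|\Lambda(X)|=1$ by Lemma 5. ∎

For metric PI systems, statement (2) removes the condition on singular points from Kellendonk's theorem [Ke]. It also shows that any incontractible minimal metric system with exactly two minimal left ideals, as in [St], has a structure group of cardinality $2^{\mathfrak c}$.

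**Corollary 23.** *A minimal metric cascade has $2^{\mathfrak c}$ minimal idempotents if it has positive entropy, or if it is an almost one-to-one extension of its maximal equicontinuous factor but is not regular. Its kernel has cardinality $2^{\mathfrak c}$ unless the cascade is uniquely ergodic with discrete spectrum.*

*Proof.* Suppose that $|J(X)|<2^{\mathfrak c}$. Every invariant measure projects to Haar measure, so it is carried by distal points, by Theorem 22(1). For an ergodic measure of positive entropy, almost every point is asymptotic to some other point [BHR]. So $X$ has zero entropy, by the variational principle. If $\pi$ is almost one-to-one, then it is proximal, and a fibre consisting of distal points is a single point. So $X$ is then regular.

For the last statement, note that a regular almost automorphic system is uniquely ergodic and measurably isomorphic to $Z$. ∎

## 6 The Examples

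Glasner and Glasner [GG] construct minimal PI cascades with $2^n$, $\mathfrak c$ and $2^{\mathfrak c}$ minimal left ideals, and ask about the remaining finite values and $\aleph_0$. All of these occur among AI extensions of a circle rotation, that is, isometric extensions of almost one-to-one extensions of it.

**Theorem 24.** *Let $H\neq\{0\}$ be a nonempty compact subset of $\mathbb T=\mathbb R/\mathbb Z$. Then every irrational rotation has a minimal metric AI extension $X$ with $|\Lambda(X)|=|H|+1$.*

*Proof.* We first build the almost one-to-one extension. Let $\alpha$ be irrational, and let $\beta\in\mathbb T\setminus\mathbb Z\alpha$. Choose $0<n_1<n_2<\cdots$ such that the points $c_k=\beta+n_k\alpha$, viewed in $(0,1)$, decrease strictly to $0$. Since $(n_{k+1}-n_k)\alpha\to0$ in $\mathbb T$, we have $n_{k+1}-n_k\to\infty$.

Choose a sequence $(h_k)_{k\geq0}$ in $\mathbb T$ with $h_0=0$ whose set of subsequential limits is $H$. Put $c_0=1$, and let $f$ be equal to $h_k$ on $(c_{k+1},c_k)$. Let $V\subset\mathbb T\times\mathbb T^{\mathbb Z}$ be the closure of the set of points
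$$\big(z,(f(z+n\alpha))_{n\in\mathbb Z}\big),\qquad z\notin\mathbb Z\alpha\cup(\beta+\mathbb Z\alpha).$$
We act by rotation on the first coordinate and by the shift $\sigma$ on the second. Up to the action, the fibres of $V\to\mathbb T$ are as follows.

- Outside the two excluded orbits, the fibre is a single point.
- Over $0$, the sequences agree at all $n\neq0$. At $n=0$, they take the values in $H\cup\{0\}$, so there are at least two of them.
- Over $\beta$, there are only the two one-sided limits. Their difference is $h_k-h_{k-1}$ at $n_k$, and zero elsewhere.

A nonempty closed invariant subset of $V$ projects onto $\mathbb T$. So it contains all the one-point fibres, which are dense. Thus $V$ is minimal.

For $x\in\mathbb T^{\mathbb Z}$, put $(\partial x)_n=x_{n+1}-x_n$, and let $W=\{(z,x):(z,\partial x)\in V\}$. Adding a constant to $x$ commutes with the dynamics, and these translations act transitively on the fibres of $W\to V$. Let $X\subset W$ be a minimal set. It is an isometric extension of $V$, and its translates by constants cover $W$. So restriction is an isomorphism $E(W)\to E(X)$. By Lemma 5, it remains to count the relations $\mathrm{Prox}(I)\subset W^2$, as $I$ ranges over the minimal left ideals of $\beta\mathbb Z$.

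Define $\eta\in\mathbb T^{\mathbb Z}$ by $\eta_n=0$ for $n\leq n_1$, and $\eta_n=h_k$ for $n_k<n\leq n_{k+1}$. Proximal points of $W$ have the same first coordinate. If $(z,x),(z,x')\in W$, then by the list above $x'-x$ is of one of two kinds:

(a) it is constant on each of two complementary half-lines;

(b) it is a constant plus or minus a shift of $\eta$.

The pair belongs to $\mathrm{Prox}(I)$ exactly when $I(x'-x)=\{0\}$.

Each $I$ has a *sign*, according to whether its ultrafilters contain the positive or the negative integers. Since $n_{k+1}-n_k\to\infty$, the only almost periodic points in the orbit closure of $\eta$ are constant sequences. So $I\eta$ is a single constant $\kappa(I)$. If $I$ is negative, then $\kappa(I)=0$. If $I$ is positive, then $\kappa(I)\in H$. Every $h\in H$ occurs. Indeed, the constant sequence $h$ equals $p\eta$ for some free ultrafilter $p$ on the positive integers, and we may take $I\subset(\beta\mathbb Z)p$.

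The sign of $I$ decides which pairs of kind (a) lie in $\mathrm{Prox}(I)$, and $\kappa(I)$ does the same for kind (b). Conversely, $\mathrm{Prox}(I)$ determines both. Over $0$, there is a pair whose difference vanishes on the right and is a nonzero constant on the left; it lies in $\mathrm{Prox}(I)$ exactly when $I$ is positive. Over $\beta$, for each $c\in\mathbb T$, there is a pair with difference $\eta-c$; it lies in $\mathrm{Prox}(I)$ exactly when $c=\kappa(I)$. Hence there are $|H|+1$ relations. ∎

**Corollary 25.** *Each of $1,2,3,\ldots,\aleph_0,\mathfrak c,2^{\mathfrak c}$ is the number of minimal left ideals of a minimal metric PI cascade. No cardinal strictly between $\mathfrak c$ and $2^{\mathfrak c}$ occurs for any metric system.*

*Proof.* A rotation has one minimal left ideal, and [GG] provides the value $2^{\mathfrak c}$. For the other values, take $H$ finite, countably infinite or equal to $\mathbb T$ in Theorem 24. The second statement is Proposition 19. ∎

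Under the continuum hypothesis, this list is complete. We leave open whether values strictly between $\aleph_0$ and $\mathfrak c$ can occur when it fails.

We close with some remarks on the sharpness of Theorems 21 and 22.

**Remark 26.**

1. Neither the idempotents nor the structure group can be ignored in Theorem 22(3). The Thue–Morse system has four minimal idempotents and is not almost automorphic. An irregular Toeplitz system has one minimal left ideal and a structure group of cardinality $\mathfrak c$.

2. It is not enough to count within one minimal left ideal, unless $X$ is known to be PI. There are infinite minimal metric cascades in which every pair of points on different orbits has a dense orbit in $X^2$ [Ki]. For these, $uX$ is a single orbit. So $G(X)\cong\mathbb Z$, and each minimal left ideal has $\mathfrak c$ elements, although there is no distal point.

3. A small kernel is a strictly weaker hypothesis than tameness. There are non-tame almost automorphic cascades with at most $\mathfrak c$ minimal idempotents, and hence with $|K(X)|\leq\mathfrak c$; see [FKY] and the discussion in [FL].

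4. The converse of Theorem 22(1) fails, since [FL] gives regular almost automorphic cascades with more than $\mathfrak c$ minimal idempotents. By Theorem 22(2) and (3), they have exactly $2^{\mathfrak c}$.

5. If all pairs in a minimal metric system are proximal, then its kernel consists of the constant maps, and so is small. Some amenable groups have nontrivial systems of this kind, although they have no nontrivial strongly proximal minimal systems [G76]. So the proximal maps in Theorem 21 cannot be made strongly proximal in general.
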